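\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The parabolic bound on transmission eigenvalues]
{A short proof of the parabolic bound on transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hitrik, Krupchyk, Ola and P\"aiv\"arinta proved that, for a smooth positive
contrast, the large interior transmission eigenvalues lie in a parabolic region
around the positive real axis. We give an elementary proof, with the bound
$|\Im\lambda|\le C|\lambda|^{3/4}$. It consists in showing, by integration by
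parts, that outside such a region the Dirichlet-to-Neumann map depends
monotonically on the contrast.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Transmission eigenvalues arise in scattering by an inhomogeneous medium; see
\cite{CV} for a recent survey. They are the eigenvalues of a non-selfadjoint
problem and need not be real. Their distance from the real axis controls the
remainder in the Weyl law of \cite{PV}.

A bound of the form $|\Im\lambda|\le C|\lambda|^{1-\delta}$ was first obtained by
Hitrik, Krupchyk, Ola and P\"aiv\"arinta \cite{HKOP}, with $\delta=1/25$, from a
semiclassical parametrix for a fourth order boundary value problem. Assuming only
that the contrast does not vanish on the boundary, Vodev reached every
$\delta<1/4$ in \cite{V1}, and the optimal value $\delta=1/2$ in \cite{V2}. In
\cite{V3} he used a simpler parametrix, which allows rough coefficients and gives
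$\delta=1/5$ for smooth ones. These three papers approximate the
Dirichlet-to-Neumann map by a semiclassical pseudodifferential operator. More
elementary methods, based on energy estimates or on freezing the coefficients,
have been used to prove discreteness and Weyl asymptotics \cite{S,NN1,NN2}.

In this note we derive the theorem of \cite{HKOP} from Green's formula. There is
no parametrix, Fourier transform or partition of unity in the argument. The only
results we quote are the Lax--Milgram lemma and the smoothness of solutions to
elliptic boundary value problems, the latter at a fixed frequency and without
estimates.

The setting is that of \cite{HKOP}. We fix a bounded domain $\Omega\subset\R^n$
with $C^\infty$ boundary and exterior unit normal $\nu$, and a contrast
$m\in C^\infty(\overline\Omega)$ which is strictly positive on
$\overline\Omega$. A number $\lambda\in\C\setminus\{0\}$ is a
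\emph{transmission eigenvalue} if there are nonzero $v,w\in L^2(\Omega)$ with
\begin{equation}
\label{eq_ITP}
\begin{aligned}
(-\Delta-\lambda)v&=0\quad\text{in }\Omega,\\
(-\Delta-\lambda(1+m))w&=0\quad\text{in }\Omega,\\
v-w&\in H^2_0(\Omega).
\end{aligned}
\end{equation}

\begin{thm}
\label{thm_main}
There is a constant $C>1$ such that every transmission eigenvalue $\lambda$ with
$|\lambda|>C$ satisfies
\[
\Re\lambda>0,\qquad |\Im\lambda|\le C|\lambda|^{3/4}.
\]
\end{thm}

\textbf{Remark}. This is \cite[Theorem 1.1]{HKOP} with $\delta=1/4$. It is weaker
than the optimal result of \cite{V2}, which we do not recover. What is new is the
proof.

The idea is to join the two equations in \eqref{eq_ITP} through the refractive
indices $1+tm$, $0\le t\le1$, and to differentiate the corresponding
Dirichlet-to-Neumann maps $N_t$. In a half-space with constant $m$, and with
$\lambda=-s^2$, the map $N_t$ is the Fourier multiplier
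$(|\xi|^2+s^2(1+tm))^{1/2}$, so that $\p_tN_t=\frac12s^2mN_t^{-1}$. The sign of
$\Re(sN_t^{-1})$ is given by the energy identity for the Neumann problem. This
suggests that, in any domain, one should test $\p_tN_t$ with the help of an
auxiliary Neumann solution.

Section \ref{sec_reduction} reduces the theorem to the injectivity of $N_1-N_0$
and computes $\p_tN_t$. Section \ref{sec_real} determines the sign of this
derivative. Section \ref{sec_region} integrates in $t$ and deduces both
inequalities of the theorem at once. The regularity results that we need are
stated in the appendix.

Several ingredients are familiar. The difference of the two
Dirichlet-to-Neumann maps is the object studied in \cite{LV,V1}. The coercivity
estimate \eqref{eq_coercive} is that of Bamberger and Ha Duong \cite{BH}, formula
\eqref{eq_difference} is Alessandrini's identity \cite{A}, and the use of a normal
vector field as a multiplier goes back to Rellich \cite{R}. At real frequencies,
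monotonicity with respect to the refractive index, up to finitely many
dimensions, is proved in \cite{HPS}. To our knowledge, Proposition
\ref{prop_sign} and its application to transmission eigenvalues are new.

\section{Reduction to the Dirichlet-to-Neumann maps}
\label{sec_reduction}

Let $s\in\C$ with $\sigma=\Re s>0$. For $0\le t\le1$ we set
\[
L_t=-\Delta+s^2(1+tm),\qquad
a_t(U,V)=\int_\Omega\big(\nabla U\cdot\nabla V+s^2(1+tm)UV\big).
\]
The form $a_t$ is bilinear and symmetric; complex conjugates will always be
written explicitly. We denote by $\|\cdot\|$ the norm of $L^2(\Omega)$, and put
\[
\|U\|_s^2=\|\nabla U\|^2+|s|^2\|U\|^2.
\]
For $U,V\in C^\infty(\overline\Omega)$, Green's formula reads
\begin{equation}
\label{eq_Green}
a_t(U,V)=\int_\Omega (L_tU)V+\int_{\p\Omega}(\p_\nu U)V.
\end{equation}
Since $\Re(\bar s s^2)=\sigma|s|^2$, we have
\begin{equation}
\label{eq_coercive}
\Re\big(\bar s\,a_t(U,\overline U)\big)\ge\sigma\|U\|_s^2,
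\qquad U\in H^1(\Omega).
\end{equation}
Hence the Dirichlet and Neumann problems for $L_tU=0$, with smooth boundary data,
have unique solutions in $C^\infty(\overline\Omega)$; see the appendix.

For $f\in C^\infty(\p\Omega)$, let $w_t^f$ be the solution of $L_tw_t^f=0$ which
equals $f$ on $\p\Omega$, and let $N_tf=\p_\nu w_t^f|_{\p\Omega}$. By
\eqref{eq_Green}, the map $N_t$ is symmetric:
\begin{equation}
\label{eq_symmetric}
\int_{\p\Omega}g\,N_tf=a_t(w_t^f,w_t^g)=\int_{\p\Omega}f\,N_tg.
\end{equation}

\begin{prop}
\label{prop_kernel}
If $\lambda=-s^2$ is a transmission eigenvalue, then $N_1f=N_0f$ for some nonzero
$f\in C^\infty(\p\Omega)$.
\end{prop}

\begin{proof}
Let $v,w$ be as in \eqref{eq_ITP}, so that $L_0v=L_1w=0$. Following \cite{PS},
consider $u=w-v\in H^2_0(\Omega)$. We have $L_0u=\lambda mw$, and therefore
$L_1m^{-1}L_0u=0$. By elliptic regularity $u\in C^\infty(\overline\Omega)$. Thus
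$w=(\lambda m)^{-1}L_0u$ and $v=w-u$ are also smooth up to the boundary, where
they have the same Cauchy data. Take $f=v|_{\p\Omega}$. It is nonzero because
$v=w_0^f$ is nonzero.
\end{proof}

\begin{prop}
\label{prop_derivative}
For every $f\in C^\infty(\p\Omega)$ and $0\le t\le 1$,
\[
\frac{d}{dt}\int_{\p\Omega}f\,N_tf=s^2\int_\Omega m\,(w_t^f)^2.
\]
\end{prop}

\begin{proof}
We omit the superscript $f$. Formula \eqref{eq_Green} gives
\begin{equation}
\label{eq_difference}
\int_{\p\Omega}f\,(N_\tau-N_t)f=a_\tau(w_\tau,w_t)-a_t(w_t,w_\tau)
=(\tau-t)s^2\int_\Omega m\,w_\tau w_t.
\end{equation}
The function $w_\tau-w_t$ vanishes on $\p\Omega$ and satisfies
$L_\tau(w_\tau-w_t)=(t-\tau)s^2mw_t$. By \eqref{eq_Green} and
\eqref{eq_coercive}, its $L^2$ norm is $O(|\tau-t|)$ for fixed $s$, $t$ and $f$.
Now divide \eqref{eq_difference} by $\tau-t$ and let $\tau\to t$.
\end{proof}

\section{Solutions with real boundary values}
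\label{sec_real}

The integral in Proposition \ref{prop_derivative} contains the square of a
complex function, not the square of its modulus. When $f$ is real, it is
nevertheless confined to a half-plane.

\begin{prop}
\label{prop_sign}
There is a constant $C_0\ge1$, depending only on $\Omega$ and $m$, such that if
$\sigma^2\ge C_0|s|$, then
\[
\Re\Big(s\int_\Omega m\,(w_t^f)^2\Big)>0
\]
for all $0\le t\le1$ and all nonzero real-valued $f\in C^\infty(\p\Omega)$.
\end{prop}

\begin{proof}
The hypothesis implies that $|s|\ge\sigma\ge C_0\ge1$. Below, $C$ denotes
constants which depend only on $\Omega$ and $m$.

Fix a real function $d\in C^\infty(\overline\Omega)$ which equals
$-\sqrt{m(x)}\operatorname{dist}(x,\p\Omega)$ near $\p\Omega$, and let
$X=\nabla d\cdot\nabla$. On $\p\Omega$ we have $d=0$ and $X=\sqrt m\,\p_\nu$.
Write $w=w_t^f$, and let $W\ne0$ be the solution of the Neumann problem
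\[
L_tW=0\quad\text{in }\Omega,\qquad
\p_\nu W=\sqrt m\,f\quad\text{on }\p\Omega.
\]
Then the function
\[
r=XW-mw
\]
vanishes on $\p\Omega$.

We first show that $r$ is small. From $L_tW=L_tw=0$ we get
$L_tr=[L_t,X]W-[L_t,m]w$, that is,
\[
L_tr=2\Div\big(w\nabla m-d''\nabla W\big)+\nabla(\Delta d)\cdot\nabla W
-(\Delta m)w-ts^2(Xm)W,
\]
where $d''$ is the Hessian matrix of $d$. Multiply by $\bar r$ and integrate the
divergence term by parts. Since $r=0$ on $\p\Omega$ and $|s|\ge1$,
\eqref{eq_Green} and \eqref{eq_coercive} yield
\[
\sigma\|r\|_s^2\le|s|\,\Big|\int_\Omega(L_tr)\bar r\Big|
\le C|s|\big(\|W\|_s+\|w\|\big)\|r\|_s.
\]
As $|s|\,\|r\|\le\|r\|_s$, it follows that
$\|r\|\le C\sigma^{-1}(\|W\|_s+\|w\|)$. On the other hand, $mw=XW-r$ gives
$\|w\|\le C(\|W\|_s+\|r\|)$. If $C_0$ is large enough, these two inequalities
imply
\begin{equation}
\label{eq_small}
\|w\|\le C\|W\|_s,\qquad \|r\|\le C\sigma^{-1}\|W\|_s.
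\end{equation}

Next we compute $\int_\Omega wXW$. The functions $w$ and $W$ solve the same
equation, so $\Div(w\nabla W-W\nabla w)=0$. Multiplying by $d$, which vanishes on
$\p\Omega$, and integrating by parts, we find that
$\int_\Omega wXW=\int_\Omega WXw$. Consequently,
\[
2\int_\Omega wXW=\int_\Omega X(wW)
=\int_{\p\Omega}\sqrt m\,f\,W-\int_\Omega(\Delta d)\,wW.
\]
Because $\sqrt m\,f=\p_\nu W$ is real, the boundary integral is the complex
conjugate of $\int_{\p\Omega}(\p_\nu W)\overline W=a_t(W,\overline W)$.
Substituting $XW=mw+r$, we arrive at the identity
\begin{equation}
\label{eq_identity}
2\int_\Omega mw^2=\overline{a_t(W,\overline W)}
-\int_\Omega\big((\Delta d)W+2r\big)w.
\end{equation}

Finally, multiply \eqref{eq_identity} by $s$ and take real parts. Using
\eqref{eq_coercive}, \eqref{eq_small} and $\|W\|\le\sigma^{-1}\|W\|_s$, we obtain
\[
2\Re\Big(s\int_\Omega mw^2\Big)\ge
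\Big(\sigma-\frac{C|s|}{\sigma}\Big)\|W\|_s^2.
\]
The right-hand side is positive as soon as $C_0>C$.
\end{proof}

\section{The eigenvalue-free region}
\label{sec_region}

\begin{prop}
\label{prop_monotone}
If $\sigma^2\ge C_0|s|$, then for every nonzero $f\in C^\infty(\p\Omega)$,
\[
\Re\Big(\frac1s\int_{\p\Omega}\bar f\,(N_1-N_0)f\Big)>0.
\]
\end{prop}

\begin{proof}
If $f$ is real, Propositions \ref{prop_derivative} and \ref{prop_sign} show that
the function $t\mapsto\Re\big(s^{-1}\int_{\p\Omega}fN_tf\big)$ has a positive
derivative on $[0,1]$, and the claim follows. In general, write $f=f_1+if_2$ with
$f_1,f_2$ real. By \eqref{eq_symmetric} the cross terms cancel, so that
\[
\int_{\p\Omega}\bar f\,N_tf
=\int_{\p\Omega}f_1N_tf_1+\int_{\p\Omega}f_2N_tf_2,
\]
and we are back to the real case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write a transmission eigenvalue as $\lambda=-s^2$, with $\sigma=\Re s\ge0$. Then
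$\sigma^2<C_0|s|$. This is clear if $\sigma=0$, and otherwise it follows from
Propositions \ref{prop_kernel} and \ref{prop_monotone}. Therefore
\[
|\Im\lambda|=2\sigma|\Im s|\le2C_0^{1/2}|\lambda|^{3/4},\qquad
\Re\lambda=|s|^2-2\sigma^2>|\lambda|-2C_0|\lambda|^{1/2},
\]
and the theorem holds with $C=4C_0^2$.
\end{proof}

\appendix

\section{Basic facts on elliptic regularity}

We have used the following classical statements, for which we refer to
\cite[Chapter 7]{F}.

\begin{itemize}
\item[(1)] Let $A$ be a differential operator of order $2k$ with coefficients in
$C^\infty(\overline\Omega)$ and principal part $q(-\Delta)^k$, where $q>0$ on
$\overline\Omega$. If $u\in H^k_0(\Omega)$ and $Au\in C^\infty(\overline\Omega)$,
then $u\in C^\infty(\overline\Omega)$.
\item[(2)] Let $V,F\in C^\infty(\overline\Omega)$. If $u\in H^1(\Omega)$
satisfies
$\int_\Omega(\nabla u\cdot\nabla\varphi+Vu\varphi)=\int_\Omega F\varphi$ for all
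$\varphi\in H^1(\Omega)$, then $u\in C^\infty(\overline\Omega)$,
$(-\Delta+V)u=F$ in $\Omega$, and $\p_\nu u=0$ on $\p\Omega$.
\end{itemize}

Statement (1) with $k=2$ is the one used in Proposition \ref{prop_kernel}. To
solve the Dirichlet or Neumann problem for $L_t$, one subtracts a smooth function
with the prescribed boundary data. By \eqref{eq_coercive}, the Lax--Milgram lemma
then gives a unique weak solution, in $H^1_0(\Omega)$ or $H^1(\Omega)$
respectively. It is smooth by (1) with $k=1$, or by (2).

\end{document}
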